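\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\def\cO{\mathcal{O}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem*{ques*}{Question}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}

\begin{document}
\title[Albanese fibres of varieties of small volume]{Albanese fibres of irregular varieties of small volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T.~Zhang asked whether an $n$-fold of general type and Albanese dimension $k$ with $\vol(X)<(2(k+1)!-\epsilon)\chi(\omega_X)$ has Albanese fibres of bounded volume. We show that this is true if and only if $n-k\leq 2$. We also prove a Severi type inequality for Albanese fibres of arbitrary dimension.
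\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of general type and let $a: X\rightarrow A$ be its Albanese morphism. A basic problem in the geography of irregular varieties is to describe $a$ when the volume of $X$ is small compared with $\chi(\omega_X)$.

We write $n=\dim X$, $k=\dim a(X)$ and $f=n-k$. By the Albanese fibre of $X$ we mean a connected component $F$ of a general fibre of $a$. We recall some known inequalities.
\begin{itemize}
\item When $f=0$, the Severi inequality $\vol(X)\geq 2\,n!\,\chi(\omega_X)$ holds. It is due to Pardini \cite{Par} for surfaces and to Barja \cite{Bar2} and T.~Zhang \cite{Zh1} in general.
\item When $F$ is a curve of genus $g$, Zhang \cite{Zh2} proved that $$\vol(X)\geq 2\,n!\,\frac{g-1}{g+n-2}\,\chi(\omega_X).$$ For surfaces, this follows from Xiao's slope inequality \cite{X}.
\item Slope inequalities for threefolds fibred over curves were obtained by Barja \cite{Bar1} and by Hu and Zhang \cite{HZ}, among others.
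\item For arbitrary $f$, Jiang \cite{J} bounded $\vol(X)$ from below by a multiple of $\chi(a_*\omega_X)$, with a coefficient depending on linear systems on $F$.
\end{itemize}

Reid conjectured that a minimal surface with $K^2<(4-\epsilon)\chi$ and large $\chi$ has a pencil of bounded genus. Zhang proposed the following analogue for irregular varieties.

\begin{ques*}[{\cite[Question 11.1]{Zh2}}]
Fix integers $0<k<n$. Is there a sequence of rational numbers $0<a_{k,1}<a_{k,2}<\cdots$ with limit $2(k+1)!$ such that, for every smooth $n$-fold $X$ of general type and Albanese dimension $k$, the inequality $\vol(X)<a_{k,m}\,\chi(\omega_X)$ implies $\vol(F)\leq m$?
\end{ques*}

His inequality above gives a positive answer when $n-k=1$. We answer the question for all $n$ and $k$.

\begin{theo}\label{main}
Zhang's question has a positive answer if and only if $n-k\leq 2$. In that case one can take $$a_{k,m}=2(k+1)!\,\frac{m}{m+4k+5}.$$
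\end{theo}

The negative part follows from the next theorem. It also shows that the factor $2$ cannot be replaced by any positive constant independent of $n-k$.

\begin{theo}\label{examples}
For all $k\geq 1$ and $f\geq 3$, there is a sequence of smooth projective varieties $X_l$ of general type, of dimension $k+f$ and Albanese dimension $k$, such that $\chi(\omega_{X_l})>0$, the volumes of the Albanese fibres tend to infinity, and
$$\limsup_{l\to\infty}\frac{\vol(X_l)}{\chi(\omega_{X_l})}\leq \frac{121}{70}\Big(\frac35\Big)^{f(f-3)/2}(k+1)!.$$
\end{theo}

For $f=3$, these varieties have smooth minimal models and their invariants can be computed exactly. Let $h_j$ be the complete homogeneous symmetric polynomial of degree $j$.

\begin{theo}\label{minimal}
For all $k\geq 1$ and $l\geq 3$, there is a smooth projective variety $X_l$ of dimension $k+3$ and Albanese dimension $k$, with nef and big canonical divisor, whose Albanese fibre has $K_F^3=16l-6$ and $p_g(F)=12l-2$, and such that
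$$\lim_{l\to\infty}\frac{K_{X_l}^{k+3}}{\chi(\omega_{X_l})}=\frac{h_{k+1}(11,4,1)}{11^{k+1}+1}\,(k+1)!.$$
When $k=1$, we have $K_{X_l}^4/\chi(\omega_{X_l})=(197l-64)/(61l-6)<3.23$.
\end{theo}

The positive part of Theorem \ref{main} comes from an inequality valid for every $f$. For a variety $F$ of general type with canonical model $F_c$, let $\delta(F)$ be the minimum of the degrees $K_{F_c}^{\dim V}\cdot V$ of the positive-dimensional subvarieties $V\subseteq F_c$ through a very general point.

\begin{theo}\label{severi}
Assume that $0<k<n$. Let $0<c\leq 2$ be such that $\delta(F)\geq c$ for a very general Albanese fibre $F$ of $X$. Then
$$\chi(a_*\omega_X)\leq \Big(\frac{1}{c\,(k+1)!}+\frac{f}{k!\,\vol(F)}\Big)\vol(X).$$
One can take $c=1$ when $K_{F_c}$ is Cartier. In general, one can take for $c$ a constant depending only on $f$.
\end{theo}

Thus, with $\chi(a_*\omega_X)$ in place of $\chi(\omega_X)$, the order $(k+1)!$ predicted by Zhang is correct for each fixed $f$, and the factor $2$ can fail only if $F_c$ is covered by subvarieties of degree less than $2$. We do not determine the best constant when $f\geq 3$.

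The proof of Theorem \ref{severi} follows a known method: Pardini's covering trick \cite{Par} and induction by hyperplane sections, as in \cite{Bar2, Zh1, Zh2, BPS, J}. The varieties of Theorem \ref{examples} are compactifications of affine hypersurfaces
$$Y_0^{e_0}+\cdots+Y_{f-1}^{e_{f-1}}=s$$
in vector bundles over $A\times\PP^1$, where $s$ is a section of a line bundle on the base. Weighted hypersurfaces are a standard source of varieties of small volume (see \cite{BPT, ETW}). However, the volume of a product with such a variety contains a binomial coefficient which grows with $k$. The twisting by $s$ removes this coefficient, and this is why the construction works for all $k$ with $f$ fixed. The Albanese fibres in Theorem \ref{minimal} lie on the Noether line $K^3=\frac43p_g-\frac{10}{3}$. Threefolds on this line were found by Kobayashi \cite{Kob}, and their description as hypersurfaces in $\PP(1,1,2,5)$-bundles was studied by Coughlan and Pignatelli \cite{CP}.

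\section{Volumes, direct images, and linear systems}

We collect here the facts needed in the proofs.

\subsection{Nef divisors and canonical models}\label{nef}
For $\QQ$-divisors, $N\leq N'$ means that $N'-N$ is $\QQ$-linearly equivalent to an effective $\QQ$-divisor. If $N\leq N'$ and $N$, $N'$, $K$ are nef divisors on an $n$-fold, then
\begin{equation}\label{monotone}
N^i\cdot K^{n-i}\leq N'^{\,i}\cdot K^{n-i}\qquad (0\leq i\leq n).
\end{equation}

A smooth projective variety $X$ of general type has a canonical model $X_c$ by \cite{BCHM}. After a birational modification, $X\dashrightarrow X_c$ is a morphism. We then call the pull-back $K$ of $K_{X_c}$ the \emph{positive part} of $K_X$. It is nef, $K\leq K_X$, and $K^n=\vol(X)$. The mobile part of $|rK_X|$ is $\leq rK$.

As $X_c$ has rational singularities, $a$ factors through $X_c$. A general fibre of the Stein factorization of $X_c\rightarrow A$ has canonical singularities and ample canonical divisor. Hence $K|_F$ is the positive part of $K_F$.

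We will also use Kawamata's product formula \cite{Kaw}: if $X\rightarrow Y$ is a fibration between smooth projective varieties, and $Y$ and the general fibre $F$ are of general type, then
\begin{equation}\label{product}
\frac{\vol(X)}{(\dim X)!}\geq \frac{\vol(Y)}{(\dim Y)!}\cdot\frac{\vol(F)}{(\dim F)!}.
\end{equation}

\subsection{Generic vanishing}\label{gv}
By \cite{H}, we have $H^j(A, R^ia_*\omega_X\otimes\alpha)=0$ for $j>0$ and $\alpha\in\Pic^0(A)$ general. Hence $\chi(R^ia_*\omega_X)\geq 0$ and, by semicontinuity, $h^0(X,\omega_X\otimes a^*\alpha)\geq\chi(a_*\omega_X)$ for every $\alpha\in \Pic^0(A)$.

Let $X\rightarrow Y\rightarrow A$ be a birational model of the Stein factorization of $a$, with $X$ and $Y$ smooth. By Koll\'ar's theorems \cite{Kol}, $R^ia_*\omega_X=0$ for $i>f$, and $R^fa_*\omega_X$ is the direct image of $\omega_Y$. In particular $\chi(R^fa_*\omega_X)=\chi(\omega_Y)$.

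\subsection{Linear systems on the fibres}

\begin{lemm}\label{delta}
Let $F$ be a smooth projective variety of general type of dimension $f\geq 1$.
\begin{itemize}
\item[(1)] $\delta(F)$ is bounded below by a positive constant depending only on $f$.
\item[(2)] If $K_{F_c}$ is Cartier, then $\delta(F)\geq 1$.
\item[(3)] If $f\leq 2$ and $\vol(F)\geq 2$, then $\delta(F)\geq 2$.
\end{itemize}
\end{lemm}
\begin{proof}
By \cite{HM, T}, there is an integer $r$ depending only on $f$ such that $|rK_F|$ is birational. A subvariety $V$ through a very general point of $F_c$ maps birationally onto its image, so $(rK_{F_c})^{\dim V}\cdot V\geq 1$. This gives (1). Assertion (2) is clear, and so is (3) for curves.

Let $F$ be a minimal surface with $K_F^2\geq 2$ and let $C$ be a curve through a very general point. Then $C^2\geq 0$ and $K_F\cdot C\geq 1$. If $K_F\cdot C=1$, then $C^2$ is odd by adjunction, so $C^2\geq 1$. The Hodge index theorem then gives $K_F^2\leq 1$, a contradiction.
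\end{proof}

The next lemma is a form of Noether's inequality (compare \cite{Kob}).

\begin{lemm}\label{noether}
Let $F$ be a smooth projective $f$-fold of general type with a birational morphism to $F_c$, and let $K$ be the positive part of $K_F$. Let $0<c\leq\min\{2,\delta(F)\}$. Every base point free divisor $P\leq K$ satisfies
$$h^0(F,P)\leq \frac1c\,P\cdot K^{f-1}+f.$$
\end{lemm}
\begin{proof}
Let $\rho=h^0(F,P)$, let $\varphi: F\rightarrow W\subseteq\PP^{\rho-1}$ be the morphism defined by $|P|$, and let $j=\dim W$. If $j=0$, then $\rho=1$ and we are done. If $j>0$, we have $P\cdot K^{f-1}\geq P^j\cdot K^{f-j}$ because $P\leq K$.

Assume that $j<f$. Since $\deg W\geq\rho-j$ and a very general fibre of $\varphi$ has $K$-degree at least $\delta(F)$, we get $P^j\cdot K^{f-j}\geq c(\rho-j)$.

Assume that $j=f$. The intersection $C$ of $f-1$ general members of $|P|$ is a smooth connected curve, and $h^0(C,P|_C)\geq\rho-f+1$. By adjunction and $P\leq K_F$, we have $\deg P|_C\leq\deg K_C$. Clifford's theorem and Riemann--Roch now give $P^f\geq 2(h^0(C,P|_C)-1)\geq 2(\rho-f)$.
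\end{proof}

Applying Lemmas \ref{delta}(1) and \ref{noether} to the mobile part of $|K_F|$ on a suitable modification, we obtain a constant $c_f>0$ such that
\begin{equation}\label{pg}
\vol(F)\geq c_f\,(p_g(F)-f).
\end{equation}

\section{A Severi type inequality}

In this section we prove Theorem \ref{severi} and the positive part of Theorem \ref{main}.

\subsection{Hyperplane sections}
Fix an integer $f\geq 1$ and real numbers $v>0$ and $0<c\leq 2$.

\begin{prop}\label{slicing}
Let $Y$ be a smooth projective variety of dimension $k+f$, let $b: Y\rightarrow\PP^r$ be a morphism with image of dimension $k\geq 0$, and let $H=b^*\cO(1)$. Let $K$ be a nef $\QQ$-divisor on $Y$. Assume that each connected component $F$ of a very general fibre of $b$ is of general type, with $\vol(F)=v$ and $\delta(F)\geq c$, and that $K|_F$ is the positive part of $K_F$. Then every base point free divisor $P\leq K$ satisfies
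$$h^0(Y,P)\leq\frac{(P+kH)^{k+1}\cdot K^{f-1}}{c\,(k+1)!}+\frac{f\,(P+kH)^{k}\cdot K^{f}}{k!\,v}.$$
\end{prop}
\begin{proof}
We argue by induction on $k$. The case $k=0$ is Lemma \ref{noether}.

Assume that $k\geq 1$, and let $J$ be the largest integer with $h^0(Y,P-JH)>0$. The hypotheses and both sides of the inequality are unchanged by smooth modifications of $Y$. We may thus assume that the mobile part $P_j$ of $|P-jH|$ is base point free for $0\leq j\leq J$. We have $P_0=P$ and $P_j\leq K$. For $j\geq 1$, the divisor $P_j+H$ is base point free and its difference with $P-(j-1)H$ is the fixed part of $|P-jH|$. Hence $P_j+H\leq P_{j-1}$. Put
$$Q_j=P_j+(k-1)H\quad (0\leq j\leq J),\qquad Q_{-1}=P+kH.$$
These divisors are nef, and $Q_j+H\leq Q_{j-1}$ for $0\leq j\leq J$.

Let $D$ be the pull-back of a very general hyperplane. It is smooth. Each of its connected components satisfies the hypotheses with $k-1$ in place of $k$, and $P_j|_D\leq K|_D$. The image of $H^0(Y,P-jH)$ under restriction to $D$ has dimension at most $h^0(D,P_j|_D)$. Applying the induction hypothesis to each component of $D$, we get
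\begin{align*}
h^0(Y,P)&\leq\sum_{j=0}^Jh^0(D,P_j|_D)\\
&\leq\sum_{j=0}^J\Big(\frac{Q_j^{k}\cdot H\cdot K^{f-1}}{c\,k!}+\frac{f\,Q_j^{k-1}\cdot H\cdot K^{f}}{(k-1)!\,v}\Big).
\end{align*}
For $i\in\{k,k+1\}$, the binomial formula and \eqref{monotone} give
\begin{align*}
i\,Q_j^{i-1}\cdot H\cdot K^{k+f-i}&\leq\big((Q_j+H)^i-Q_j^i\big)\cdot K^{k+f-i}\\
&\leq(Q_{j-1}^i-Q_j^i)\cdot K^{k+f-i}.
\end{align*}
Summing over $j$ and dropping the term $-Q_J^i\cdot K^{k+f-i}\leq 0$, we obtain the proposition.
\end{proof}

\subsection{The proof of Theorem \ref{severi}}
\begin{proof}
We may assume that $\chi(a_*\omega_X)>0$ and that $X\rightarrow X_c$ is a morphism. Let $K$ be the positive part of $K_X$ and put $v=\vol(F)$ and $q=\dim A$. Fix a very ample divisor $H$ on $A$.

Let $\nu_d: X_d\rightarrow X$ be the \'etale cover induced by multiplication by $d$ on $A$, and let $a_d: X_d\rightarrow A$ be the induced morphism. The variety $X_d$ is connected, since $a$ is the Albanese morphism. The fibres of $a_d$ are isomorphic to fibres of $a$, and $a_d^*H\equiv d^{-2}\nu_d^*a^*H$. By Subsection \ref{gv},
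$$h^0(X_d,\omega_{X_d})=\sum_{\alpha\in\Pic^0(A)[d]}h^0(X,\omega_X\otimes a^*\alpha)\geq d^{2q}\chi(a_*\omega_X).$$

On a modification of $X_d$, the mobile part $P$ of the canonical system is base point free and is $\leq$ the pull-back of $K$. By Subsection \ref{nef}, Proposition \ref{slicing} applies to $P$ and to the morphism $a_d$ followed by the embedding given by $H$. Using \eqref{monotone} to replace $P$ by the pull-back of $K$, and dividing by $d^{2q}=\deg\nu_d$, we find
$$\chi(a_*\omega_X)\leq\frac{(K+kd^{-2}a^*H)^{k+1}\cdot K^{f-1}}{c\,(k+1)!}+\frac{f\,(K+kd^{-2}a^*H)^{k}\cdot K^{f}}{k!\,v}.$$
We let $d$ tend to infinity. The assertions about $c$ follow from Lemma \ref{delta}.
\end{proof}

\subsection{Fibres of dimension at most $2$}

\begin{coro}\label{positive}
Assume that $k\geq 1$, $f\in\{1,2\}$ and $v=\vol(F)\geq 2$. Then
$$\vol(X)\geq 2(k+1)!\,\frac{v}{v+4k+5}\,\chi(\omega_X).$$
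\end{coro}
\begin{proof}
By Lemma \ref{delta}(3), Theorem \ref{severi} applies with $c=2$. It gives
\begin{equation}\label{chi0}
\chi(a_*\omega_X)\leq\frac{\vol(X)}{2(k+1)!}\Big(1+\frac{4(k+1)}{v}\Big).
\end{equation}
We have $\chi(\omega_X)=\sum_i(-1)^i\chi(R^ia_*\omega_X)$. If $f=1$, then $\chi(\omega_X)\leq\chi(a_*\omega_X)$ by Subsection \ref{gv} and we are done.

If $f=2$, then $\chi(\omega_X)\leq\chi(a_*\omega_X)+\chi(\omega_Y)$, with $Y$ as in Subsection \ref{gv}. We may assume that $\chi(\omega_Y)>0$. Since $Y$ has maximal Albanese dimension, it is then of general type and $\vol(Y)\geq 2\,k!\,\chi(\omega_Y)$ by \cite{Bar2, Zh1}. Hence \eqref{product} gives
$$\chi(\omega_Y)\leq\frac{\vol(X)}{(k+2)!\,v}\leq\frac{\vol(X)}{2(k+1)!\,v}.$$
We add this to \eqref{chi0}.
\end{proof}

\section{Brieskorn hypersurfaces of general type}

Let $m\geq 2$ and let $e=(e_0,\ldots,e_m)$ be a sequence of integers $\geq 2$. Put
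$$\theta(e)=1-\sum_{i=0}^m\frac1{e_i},\qquad \gamma(e)=\theta(e)^m\prod_{i=0}^me_i,\qquad \lambda_e(t)=t-\sum_{i=0}^m\Big\lfloor\frac t{e_i}\Big\rfloor.$$
For every integer $t\geq 1$, the number $\lambda_e(t)$ is an integer $\geq t\,\theta(e)$. We say that $e$ is \emph{admissible} if $\theta(e)>0$ and $\lambda_e(t)\geq 2$ for all integers $t\geq\min\{e_1,\ldots,e_m\}$.

Let $S$ be a smooth projective model of the smooth affine hypersurface
$$U=\{y_0^{e_0}+\cdots+y_m^{e_m}=1\}\subset\mathbb A^{m+1},$$
and let $\eta=y_0^{1-e_0}\,dy_1\wedge\cdots\wedge dy_m$.

\begin{lemm}\label{brieskorn}
We have $H^i(S,\cO_S)=0$ for $0<i<m$. If $e$ is admissible, then $\eta$ is regular on $S$ and $S$ is of general type.
\end{lemm}
\begin{proof}
The variety $S$ is dominated by the smooth Fermat hypersurface of degree $\prod e_i$ in $\PP^{m+1}$, which has no nonzero holomorphic $i$-forms for $0<i<m$. This proves the first assertion.

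On $U$ we have $\sum e_iy_i^{e_i-1}dy_i=0$. So, for each $i$, the form $\eta$ is a nonzero constant multiple of
\begin{equation}\label{eta}
\frac{1}{y_i^{e_i-1}}\bigwedge_{j\neq i}dy_j=\frac{y_0\cdots y_m}{y_i^{e_i}}\bigwedge_{j\neq i}\frac{dy_j}{y_j}.
\end{equation}
In particular, $\eta$ is regular on $U$.

Let $E$ be a prime divisor on $S$ and put $t=\max_j\{-e_j\ord_E(y_j)\}$. If $t\leq 0$, then $E$ has a centre on $U$ and $\eta$ is regular along $E$. Assume that $t>0$ and choose $i$ attaining the maximum. For every $j$, the integer $\ord_E(y_j)$ is at least $-\lfloor t/e_j\rfloor$. A wedge product of logarithmic differentials has at most a simple pole along $E$. Thus \eqref{eta} gives
$$\ord_E(\eta)\geq\lambda_e(t)-1\geq 0.$$
Hence $\eta$ is regular on $S$.

If $y_j$ has a pole along $E$ for some $j\geq 1$, then $t\geq e_j$ and admissibility gives $\ord_E(\eta)\geq 1$. Therefore $\eta^{\otimes r}$ and $y_1\eta^{\otimes r},\ldots,y_m\eta^{\otimes r}$ are regular for $r\gg 0$. Since $y_1,\ldots,y_m$ are algebraically independent, $S$ is of general type.
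\end{proof}

\begin{lemm}\label{exponents}
For each $m\geq 2$, there is an admissible sequence $e=(e_0,\ldots,e_m)$ with
$$\gamma(e)\leq\frac{121}{70}\Big(\frac35\Big)^{(m+1)(m-2)/2}.$$
\end{lemm}
\begin{proof}
For $m=2$ we take $e=(2,5,7)$. Then $\theta(e)=\frac{11}{70}$ and $\gamma(e)=\frac{121}{70}$. We have $\lambda_e(5)=\lambda_e(6)=2$, and $\lambda_e(t)\geq\frac{11t}{70}>1$ for $t\geq 7$. So $e$ is admissible.

Let $e=(e_0,\ldots,e_m)$ be admissible with $\theta=\theta(e)\leq\frac{11}{70}$. Put $e_{m+1}=\lfloor 2/\theta\rfloor+1$ and $e'=(e_0,\ldots,e_{m+1})$. The number $x=e_{m+1}\theta$ satisfies $2<x\leq\frac{151}{70}$, and $\theta(e')=\theta(1-1/x)$ lies between $0$ and $\theta$.

For $t<e_{m+1}$ we have $\lambda_{e'}(t)=\lambda_e(t)$. If $j=\lfloor t/e_{m+1}\rfloor\geq 1$, then $\lambda_e(t)\geq jx>2j$, so $\lambda_{e'}(t)=\lambda_e(t)-j\geq j+1\geq 2$. Thus $e'$ is admissible. Finally, since $m\geq 2$,
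$$\frac{\gamma(e')}{\gamma(e)}=(x-1)\Big(1-\frac1x\Big)^m\leq\frac{81}{70}\Big(\frac{81}{151}\Big)^m<\Big(\frac35\Big)^m.$$
The lemma follows by induction.
\end{proof}

\section{Fibres of dimension at least $3$}\label{construction}

\subsection{The construction}
Fix $k\geq 1$ and an admissible sequence $e=(e_0,\ldots,e_m)$. Put
$$d=\prod_ie_i,\qquad w_i=\frac d{e_i},\qquad u=d\,\theta(e)=d-\sum_iw_i.$$
Then $u$ is an integer with $0<u<d$. Let $A$ be an abelian variety of dimension $k$ with a very ample line bundle $H$. For $l\geq 3$, put
$$B=A\times\PP^1,\qquad N=H\boxtimes\cO_{\PP^1}(l),\qquad M_j=K_B+jN.$$
For $j\geq 1$, the divisor $M_j$ is very ample. For $j\geq 0$,
\begin{equation}\label{chiM}
\chi(B,M_j)=j^k(jl-1)\chi(H)\geq 0.
\end{equation}
Choose $s\in H^0(B,dN)$ with smooth zero divisor.

In the total space of $\bigoplus_i\cO_B(w_iN)$, with tautological coordinates $Y_i$, consider the hypersurface
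$$X^\circ=\{Y_0^{e_0}+\cdots+Y_m^{e_m}=s\}.$$
It is smooth, because at a singular point all $Y_i$, $s$ and $ds$ would vanish.

We also need a projective model. Let $T=\{\tau^d=s\}$ be the smooth cyclic cover of $B$ in the total space of $N$. Let $G$ be the group of $d$-th roots of unity, acting on $U$ and $T$ by
$$\zeta^*y_i=\zeta^{w_i}y_i,\qquad\zeta^*\tau=\zeta^{-1}\tau.$$
We choose the model $S$ of $U$ to be $G$-equivariant. Let $X$ be a projective resolution of $(S\times T)/G$ and let $\pi: X\rightarrow B$ be the natural morphism. Its general fibre is birational to $S$. The formulas $Y_i=y_i\tau^{w_i}$ identify $(U\times T)/G$ with $X^\circ$ over $\{s\neq 0\}$. Hence $X$ and $X^\circ$ are birational over $B$. Their dimension is $n=k+m+1$.

\begin{prop}\label{invariants}
The variety $X$ is of general type, and $X\rightarrow A$ is its Albanese morphism. Moreover,
\begin{itemize}
\item[(1)] the Albanese fibre satisfies $p_g(F)\geq ul-1$;
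\item[(2)] $\chi(\omega_X)=\chi(\pi_*\omega_X)\geq u^k(ul-1)\chi(H)$;
\item[(3)] $\vol(X)\leq\gamma(e)\,(k+1)!\,u^{k+1}l\,\chi(H)$.
\end{itemize}
\end{prop}
\begin{proof}
Quotient singularities are rational. So the cohomology groups of $\cO_X$ and $\omega_X$, and the sheaf $\pi_*\omega_X$, are the $G$-invariant parts of the corresponding objects for $S\times T$.

As $m\geq 2$, Lemma \ref{brieskorn} gives $H^1(S,\cO_S)=0$. Hence $H^1(X,\cO_X)=H^1(B,\cO_B)$ has dimension $k$. The morphism $X\rightarrow A$ is surjective with connected fibres, so $\Alb(X)\rightarrow A$ is an isomorphism.

The direct image of $\omega_T$ on $B$ is $\bigoplus_{j=0}^{d-1}\cO_B(M_j)\,\tau^{-j}$, and $\zeta$ acts on the $j$-th summand by $\zeta^j$. Let $V_j\subseteq H^0(S,\omega_S)$ be the subspace on which $\zeta$ acts by $\zeta^{-j}$. Then
\begin{equation}\label{directimage}
\pi_*\omega_X=\bigoplus_{j=0}^{d-1}V_j\otimes\cO_B(M_j).
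\end{equation}
By Lemma \ref{brieskorn} and Serre duality, the only nonzero higher cohomology group of $\omega_S$ is $H^m(S,\omega_S)$, which is the trivial representation. The K\"unneth formula gives
$$\chi(\omega_X)=\chi(\pi_*\omega_X)+(-1)^m\chi(\omega_B)=\chi(\pi_*\omega_X).$$
We have $\zeta^*\eta=\zeta^{-u}\eta$, so $V_u\neq 0$. Now (2) follows from \eqref{chiM} and \eqref{directimage}.

Since $V_u\neq 0$, the divisor $K_X-\pi^*M_u$ is linearly equivalent to an effective divisor. Restricting to $F$, we get $p_g(F)\geq h^0(\PP^1,\cO(ul-2))$, which is (1). As $S$ is of general type and $M_u$ is ample, $K_X+t\pi^*M_u$ is big for $t\gg 0$. Adding $t(K_X-\pi^*M_u)$, we see that $K_X$ is big.

It remains to prove (3). Let $p: X^\circ\rightarrow B$ be the projection. By adjunction, $K_{X^\circ}=p^*M_u$. The equation of $X^\circ$ is monic in $Y_0$, so
$$p_*\cO_{X^\circ}=\bigoplus_\nu\cO_B(-w(\nu)N),\qquad w(\nu)=\sum_iw_i\nu_i,$$
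where $\nu$ runs through the elements of $\mathbb Z_{\geq 0}^{m+1}$ with $\nu_0<e_0$. A pluricanonical form on $X$ is regular on the smooth birational model $X^\circ$. Since $-K_B$ is effective, we obtain
$$h^0(X,rK_X)\leq\sum_\nu h^0\big(B,rM_u-w(\nu)N\big)\leq\sum_\nu h^0\big(B,(ru-w(\nu))N\big).$$
Now $h^0(B,jN)=0$ for $j<0$, and $h^0(B,jN)=j^k(jl+1)\chi(H)$ for $j\geq 1$. Write $t_+=\max\{t,0\}$. Up to $O(r^{n-1})$, the last sum is
\begin{multline*}
e_0\,l\,\chi(H)\int_{\mathbb R^m_{\geq 0}}\Big(ru-\sum_{i=1}^mw_ix_i\Big)_+^{k+1}dx\\
=\frac{e_0\,l\,\chi(H)}{w_1\cdots w_m}\cdot\frac{(k+1)!}{n!}\,(ru)^n.
\end{multline*}
As $e_0u^m/(w_1\cdots w_m)=\gamma(e)$, this proves (3).
\end{proof}

\subsection{The proofs of Theorems \ref{examples} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{examples}]
Put $m=f-1$, choose $e$ as in Lemma \ref{exponents}, and let $X_l$ be the variety constructed above. By Proposition \ref{invariants}, $\chi(\omega_{X_l})>0$ and
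$$\frac{\vol(X_l)}{\chi(\omega_{X_l})}\leq\gamma(e)\,(k+1)!\,\frac{ul}{ul-1}.$$
The volumes of the Albanese fibres tend to infinity by Proposition \ref{invariants}(1) and \eqref{pg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $n-k\leq 2$. The numbers $a_{k,m}$ in the statement are positive and increase to $2(k+1)!$. Suppose that $\vol(X)<a_{k,m}\chi(\omega_X)$, so that $\chi(\omega_X)>0$. The volume of a curve or a surface is an integer. If $\vol(F)>m$, then $\vol(F)\geq 2$ and Corollary \ref{positive} gives a contradiction.

Assume that $n-k\geq 3$ and that a sequence $a_{k,m}$ as in the question exists. Choose $m$ with $a_{k,m}>\frac{121}{70}(k+1)!$. For $l\gg 0$, the variety $X_l$ of Theorem \ref{examples} satisfies $\vol(X_l)<a_{k,m}\chi(\omega_{X_l})$, while its Albanese fibre has volume $>m$. This is a contradiction.
\end{proof}

\begin{rema}
The inclusion $\cO_B(M_u)\subseteq\pi_*\omega_X$ and Subsection \ref{gv} also give $\chi(a_*\omega_X)\geq u^k(ul-1)\chi(H)$. So Theorem \ref{examples} remains true with $\chi(a_*\omega_{X_l})$ in place of $\chi(\omega_{X_l})$. In particular, the constant in the last assertion of Theorem \ref{severi} must tend to $0$ as $f$ grows.
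\end{rema}

\section{Smooth minimal models with fibres of dimension $3$}

We now take $e=(2,5,7)$ in Section \ref{construction}, so that $d=70$, $u=11$ and $(w_0,w_1,w_2)=(35,14,10)$.

\begin{proof}[Proof of Theorem \ref{minimal}]
Let $\mathbf P\rightarrow B$ be the $\PP(1,1,2,5)$-bundle with tautological class $\xi$ whose coordinates $x,w,y,z$ are sections of
$$\xi,\qquad\xi+10N,\qquad 2\xi+14N,\qquad 5\xi+35N.$$
Here and below we omit pull-backs from $B$. Let $X'\subset\mathbf P$ be the hypersurface
$$z^2+y^5+x^3w^7=s\,x^{10}.$$
It avoids the singular locus $\{x=w=yz=0\}$ of $\mathbf P$, and its open subset $\{x\neq 0\}$ is the smooth variety $X^\circ$. Along $\{x=0\}$, it is singular only on the section $\{x=y=z=0\}$. In the chart $w=1$, its equation is
$$z^2+y^5+x^3(1-sx^7)=0.$$
So along this section, $X'$ is analytically the product of a Du Val singularity of type $E_8$ with a smooth variety. Blowing up the singular locus repeatedly, we obtain a projective crepant resolution $X_l\rightarrow X'$. By Proposition \ref{invariants}, $X_l$ is of general type and $X_l\rightarrow A$ is its Albanese morphism.

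Let $\pi: X_l\rightarrow B$ be the projection and write $K=K_{X_l}$. Since $K_{\mathbf P}=K_B-9\xi-59N$, adjunction gives $K=\xi+M_{11}$. Hence $x$, $w$ and $y$ are sections of
$$K-M_{11},\qquad K-M_1,\qquad 2(K-M_4).$$
They have no common zero on $X_l$. As the $M_j$ are base point free, so is $2K$, and $K$ is nef.

The absence of common zeros also gives $(K-M_{11})(K-M_4)(K-M_1)=0$ in rational cohomology. The fibres of $X'\rightarrow B$ have $\xi^2=10/(2\cdot 5)=1$. Therefore $\pi_*(1)=\pi_*(K)=0$ and $\pi_*(K^2)=1$, and the cubic relation gives by induction
$$\pi_*(K^{j+2})=h_j(M_{11},M_4,M_1)\qquad(j\geq 0).$$
Moreover, the sections $x$ and $w$ give $\pi_*\omega_{X_l}=\cO_B(M_{11})\oplus\cO_B(M_1)$.

Restricting to a general fibre of $B\rightarrow A$, on which $M_j$ has degree $jl-2$, we find $K_F^3=16l-6$ and $p_g(F)=12l-2$. By Proposition \ref{invariants}(2) and \eqref{chiM},
$$\chi(\omega_{X_l})=\big(11^k(11l-1)+l-1\big)\chi(H).$$
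Since $N^{k+1}=(k+1)!\,l\,\chi(H)$, while $K_B\cdot N^k$ does not depend on $l$ and $K_B^2=0$, we have
$$K^{k+3}=h_{k+1}(11,4,1)\,(k+1)!\,l\,\chi(H)+O(1).$$
This gives the limit in the theorem.

Finally, when $k=1$, we have $M_i\cdot M_j=2(ijl-i-j)\chi(H)$. Hence $K^4=2(197l-64)\chi(H)$ and $\chi(\omega_{X_l})=2(61l-6)\chi(H)$.
\end{proof}

\end{document}
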